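\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Indirect Coulomb energy]{An estimate on the indirect Coulomb energy with the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benguria, Bley and Loss bounded the indirect Coulomb energy from below by $-1.4508\int\rho^{4/3}$ and a correction involving the kinetic energy $(\sqrt\rho,|p|\sqrt\rho)$ of the single particle density. We prove a bound of the same form whose leading constant is the ground state energy of classical jellium. This constant is optimal. We also obtain the optimal constant in the two gradient corrected bounds of Lewin and Lieb. No assumption is made on the structure of the jellium ground state.
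\end{abstract}
\maketitle

\section{Introduction}

Let $\psi$ be a normalized wave function of $N$ particles of unit charge in $\R^3$, with any spin and statistics. We write $\langle\cdot\rangle$ for the expectation over the positions $x_1,\dots,x_N$; only their distribution will matter. The single particle density is defined by $\int\rho f=\langle\sum_if(x_i)\rangle$, and we assume that $\rho\in L^{4/3}$. The indirect part of the Coulomb energy is
$$
E=\Big\langle\sum_{i<j}\frac1{|x_i-x_j|}\Big\rangle-D(\rho,\rho),\qquad D(f,g)=\frac12\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy .
$$
We shall bound it from below in terms of
$$
L=\int\rho^{4/3},\qquad K=(\sqrt\rho,|p|\sqrt\rho)=\frac1{2\pi^2}\iint\frac{|\sqrt{\rho(x)}-\sqrt{\rho(y)}|^2}{|x-y|^4}\,dx\,dy .
$$

The approximation of $E$ by a multiple of $L$ goes back to Dirac \cite{Di}. In 1979 Lieb \cite{Li} proved that $E\ge-8.52\,L$. The upper bound on the best constant $C_{LO}$ in this inequality was lowered to $1.68$ by Lieb and Oxford \cite{LO}, to $1.636$ by Chan and Handy \cite{CH}, and to $1.58$ by Lewin, Lieb and Seiringer \cite{LLS22}. Benguria, Bley and Loss \cite{BBL} reached the value $C_0=\frac9{10}(4\pi/3)^{1/3}\approx1.4508$ by allowing a correction. Their theorem has the form
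\begin{equation}\label{bbl}
E\ge-(C_0+\alpha)L-\frac C\alpha K\qquad(\alpha>0),
\end{equation}
with explicit coefficients. Lewin and Lieb \cite{LL} obtained the same leading constant with the corrections $C\alpha^{-3}\int|\nabla\rho|$ and $C\alpha^{-2}\int|\nabla\rho^{1/3}|^2$. Very recently P\'alsson \cite{Pa} showed that at this level no correction is needed: $C_{LO}\le C_0-4.8\cdot10^{-23}$.

Thus $C_0$ is not the best constant in (\ref{bbl}). The natural candidate comes from jellium. The energy of a finite set $X$ of point charges in a background $\sigma$ is
\begin{equation}\label{H}
H(X,\sigma)=\frac12\sum_{\substack{x,x'\in X\\x\ne x'}}\frac1{|x-x'|}-\sum_{x\in X}V_\sigma(x)+D(\sigma,\sigma),\qquad V_\sigma=\sigma*\frac1{|\cdot|}.
\end{equation}
With $Q_n=[0,n)^3$, Lieb and Narnhofer \cite{LN} proved the existence of
\begin{equation}\label{cstar}
c_*=-\lim_{n\to\infty}n^{-3}\min_{\#X=n^3}H(X,1_{Q_n}).
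\end{equation}
One knows that $1.4442\le c_*\le C_{LO}$, and Wigner's conjecture states that $c_*=1.4442\ldots$, the value for the body centered cubic lattice. By \cite{LLS18}, together with \cite{CP,LLS19}, for a smooth compactly supported probability density $f$ the lowest indirect energy at density $f(\cdot/N^{1/3})$ is
\begin{equation}\label{lda}
-c_*N\int f^{4/3}+o(N).
\end{equation}
The earlier result closest to ours is the quantitative form of (\ref{lda}) in \cite[Theorem 4]{LLS20}. For suitable $p>3$, $\theta\in(0,1)$ and $b\ge2p-1$ it gives
\begin{equation}\label{lls}
E\ge-c_*L-\alpha\int(\rho+\rho^{4/3})-\frac C{\alpha^b}\int|\nabla\rho^\theta|^p .
\end{equation}
This bound is not homogeneous under dilations, and it is void unless $\rho$ is bounded and continuous.

Our main result is that (\ref{bbl}) itself holds with $c_*$, with the same correction and the same power of $\alpha$.

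\begin{theorem}\label{main}
There is a universal constant $C$ such that, for every $N$, every normalized $\psi$ and every $\alpha>0$,
\begin{equation}\label{exch}
E\ge-(c_*+\alpha)\int_{\R^3}\rho^{4/3}\,dx-\frac C\alpha\,(\sqrt\rho,|p|\sqrt\rho).
\end{equation}
The constant $c_*$ is optimal: if $c<c_*$, there is no finite $B$ such that $E\ge-cL-BK$ for all $N$ and all antisymmetric $\psi$.
\end{theorem}

\begin{theorem}\label{local}
Inequality (\ref{exch}) remains true if $\alpha^{-1}(\sqrt\rho,|p|\sqrt\rho)$ is replaced by either of
$$
\frac1\alpha\int_{\R^3}|\nabla\rho|\,dx,\qquad\frac1{\alpha^2}\int_{\R^3}|\nabla\rho^{1/3}|^2\,dx ,
$$
and $c_*$ is again optimal.
\end{theorem}

\begin{remarks}
i) Optimizing in $\alpha$, (\ref{exch}) reads $E\ge-c_*L-2\sqrt{CKL}$. The first bound of Theorem \ref{local} also improves the power $\alpha^{-3}$ of \cite{LL}. In contrast with \cite{BBL,LL}, we do not give a numerical value for $C$.

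ii) It is conjectured that $C_{LO}=c_*$, that is, that the correction can be dropped altogether (see \cite{LLS22}). We do not prove this. The Appendix shows that this conjecture restricts the possible structure of jellium ground states.

iii) If one treats the density as constant on large cubes, the error is linear in its oscillation, and one gets $\alpha^{-2}$ in (\ref{exch}). To reach $\alpha^{-1}$ we deform the system to constant density. This produces a linear term involving the unknown shear stress. The main new step, Lemma \ref{slit}, cancels that term by cutting the system along a random plane. The elastic cost of the cut is the squared $H^{1/2}$ seminorm.

iv) Several other tools are borrowed. Lemma \ref{ground} is a variant of an unpublished separation argument of Lieb; see \cite{Le} for this and for related potential bounds. Local energies defined through electric fields, and estimates like Lemma \ref{uniform}, come from the screening method \cite{RS,PR,AS}. Transport was used to compare backgrounds in \cite{LS,Se}, and an uncorrelated fluid was used to compensate charges in \cite{LLS19}. We also use Lipschitz truncation \cite{AF}, the smearing argument of \cite{On,Li,LO}, and a partition in the manner of \cite{BS}.
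\end{remarks}

\section{Proof of (\ref{exch})}

We first study jellium in a general background (Lemmas \ref{ground}--\ref{uniform}), then in a nearly constant one (Lemmas \ref{deform} and \ref{slit}). Finally we reduce the theorem to that case (Lemmas \ref{cube} and \ref{global}).

The letter $C$ denotes universal constants. A \emph{cell} is a cube $q=z+[0,1)^3$ with $z\in\Z^3$. We write $|\partial A|$ for the surface area of a finite union of cells, $\|f\|_{p,A}$ for the norm of $L^p(A)$, $\cM$ for the Hardy--Littlewood maximal operator, and
$$
D(f)=D(f,f),\qquad[f]_A^2=\iint_{A\times A}\frac{|f(x)-f(y)|^2}{|x-y|^4}\,dx\,dy,\qquad[f]=[f]_{\R^3}.
$$
We use the following standard facts (see \cite{DPV,GT}). If $f$ has mean zero on a cube $Q$, then
\begin{equation}\label{sob}
\|f\|_{3,Q}\le C[f]_Q,\qquad[f]_Q\le C\|\nabla f\|_{3/2,Q},\qquad\|f\|_{3/2,Q}\le C\|\nabla f\|_{1,Q}.
\end{equation}
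If $f$ has compact support, then $\|f\|_3\le C[f]$. A function on $Q_n$ has an extension supported in $[-n,2n]^3$ with
\begin{equation}\label{ext}
[f]^2\le C\big([f]_{Q_n}^2+n^{-1}\|f\|_{2,Q_n}^2\big).
\end{equation}

Fix a smooth radial probability density $\mu$, supported in the open unit ball and positive for $|y|\le1/2$. Set
$$
\mu_{x,r}=r^{-3}\mu\big((\cdot-x)/r\big),\qquad u_{x,r}=|\cdot-x|^{-1}-V_{\mu_{x,r}} .
$$
By Newton's theorem, $0\le u_{x,r}\le|\cdot-x|^{-1}1_{B(x,r)}$. By scaling, $D(\mu_{x,r})=M_0/r$ and $\int u_{x,r}=M_1r^2$ with constants $M_0,M_1$.

A \emph{background} is a real, compactly supported $\sigma\in L^2(\R^3)$. We define
$$
J(\sigma)=\inf_XH(X,\sigma),
$$
where the number of points is free. In terms of the potential $\phi=\sum_{x\in X}|\cdot-x|^{-1}-V_\sigma$ we have
\begin{equation}\label{vary}
H(X,\sigma-g)=H(X,\sigma)+\int\phi g+D(g).
\end{equation}

\begin{lemma}\label{ground}
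Let $\sigma\ge0$ be a background with $\|\sigma\|_{2,q}\le2$ for every cell. Then $J(\sigma)$ is attained by a set $X\subset\supp\sigma$. Its points are at least $8r_0$ apart, with a universal $r_0\in(0,1/8]$, and
\begin{equation}\label{pot}
\phi(y)\ge0,\qquad\big|\phi(y)-\dist(y,X)^{-1}\big|\le C\qquad(y\notin X).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\sigma\ne0$. For $x\in X$ put $\phi_x=\phi-|\cdot-x|^{-1}$, so that $H(X,\sigma)=H(X\setminus\{x\},\sigma)+\phi_x(x)$. The function $\phi_x$ is superharmonic off $\supp\sigma$ and vanishes at infinity. By the minimum principle, a point outside $\supp\sigma$ can be either deleted or moved into $\supp\sigma$ without raising the energy. For subsets of $\supp\sigma$ the energy tends to infinity with $\#X$, so a minimizer exists.

Adding or deleting a point does not lower its energy. Hence $\phi\ge0$ and $\phi_x(x)\le0$. For $y\notin X$ and $r\le1$,
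\begin{equation}\label{mean}
\phi(y)=\int\phi\,\mu_{y,r}+\sum_{x\in X}u_{y,r}(x)-\int u_{y,r}\,\sigma ,
\end{equation}
and the last integral lies between $0$ and $C$. Since $u_{y,1}(x)\ge|x-y|^{-1}-C$, we get $\phi(y)\ge\dist(y,X)^{-1}-C$. Letting $y\to x\in X$ with $r=1$ gives
$$
\int\phi\,\mu_{x,1}+\sum_{x'\ne x}u_{x,1}(x')\le C ,
$$
which proves the separation. If $|y-x|\le1/4$, then $\mu_{y,1/4}\le C\mu_{x,1}$. So (\ref{mean}) with $r=1/4$ and the separation give $\phi(y)\le\dist(y,X)^{-1}+C$. On the set $\dist(y,X)>1/4$ the function $\phi$ is subharmonic, and the maximum principle gives $\phi\le C$.
\end{proof}

As a consequence, neutrality plays no role in (\ref{cstar}):
\begin{equation}\label{limit}
\lim_{n\to\infty}n^{-3}J(1_{Q_n})=-c_* .
\end{equation}
Indeed, let the minimizer have $n^3+k$ points. The mean of $\phi$ on the sphere $|y|=3n$ is $k/(3n)$, so $0\le k\le Cn$ by (\ref{pot}). Since $|\phi_x(x)|\le C$ and the points are separated, deleting $k$ of them changes the energy by at most $C(k+k^2)\le Cn^2$.

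The next lemma allows us to correct any error in the background at a local, subquadratic cost.

\begin{lemma}\label{stable}
Let $\sigma,\sigma'$ be backgrounds with $0\le\sigma\le2$, and let $g_q=\|(\sigma'-\sigma)_+\|_{2,q}$. Then
$$
J(\sigma')\ge J(\sigma)-C\sum_q\big(g_q+g_q^{5/3}\big).
$$
\end{lemma}

\begin{proof}
If $P$ is a Poisson process whose intensity is a background $f\ge0$, the mean of $H(X\cup P,\sigma'+f)$ equals $H(X,\sigma')$. Thus $J$ is nonincreasing in the background, and we may assume $\sigma'=\sigma+g$ with $g\ge0$. For $t\ge0$ let
$$
\sigma_t=\sigma+\sum_{q:\,g_q>0}\min\{1,t/g_q\}\,g1_q .
$$
Then $\|\sigma_t\|_{2,q}\le2+t$. With $a=\lceil(1+t)^{2/3}\rceil$, Lemma \ref{ground} applies to $a^{-3}\sigma_t(\cdot/a)$. Scaling back, $\sigma_t$ has a minimizer whose potential satisfies $\|\phi\|_{2,q}\le Ca$ for every $q$. For $s<t$, (\ref{vary}) yields
$$
J(\sigma_s)-J(\sigma_t)\le C(1+t)^{2/3}\sum_q\big(\min\{t,g_q\}-\min\{s,g_q\}\big)+O_g\big((t-s)^2\big).
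$$
Summing over finer and finer partitions of $[0,\max_qg_q]$, we obtain $J(\sigma)-J(\sigma')\le C\sum_q\int_0^{g_q}(1+t)^{2/3}dt$.
\end{proof}

We now localize the energy. A \emph{system} consists of a finite set $X$, radii $r_x$ such that the balls $B(x,r_x)$ are disjoint, and a field $F\in L^2(\R^3;\R^3)$ such that
$$
\sigma:=\sum_{x\in X}\mu_{x,r_x}-\frac1{4\pi}\dv F
$$
is a background. Its energy is the signed measure
$$
\cE=\frac1{8\pi}|F|^2dy-\sum_{x\in X}\kappa_x\delta_x,\qquad\kappa_x=\frac{M_0}{r_x}+\int u_{x,r_x}\sigma .
$$
By Newton's theorem, $D(\sum\mu_{x,r_x}-\sigma)=H(X,\sigma)+\sum\kappa_x$. The Coulomb field has the least $L^2$ norm among fields with a given divergence. Therefore
\begin{equation}\label{thomson}
\cE(\R^3)\ge H(X,\sigma)\ge J(\sigma),
\end{equation}
and the first inequality is an equality for the Coulomb field.

We call a system \emph{regular} if $r_0/2\le r_x\le2r_0$ and $|F|,|\sigma|\le\Lambda$. In every use $\Lambda$ is universal, so we let $C$ depend on it. A regular system has $|\cE|(q)\le C$ for every cell.

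For $0\le\sigma\le2$, a minimizer from Lemma \ref{ground}, with radii $r_0$ and the Coulomb field, will be called a \emph{ground system}. It is regular: its potential $\phi-\sum u_{x,r_0}$ is bounded by (\ref{pot}) and has a bounded Laplacian, hence a bounded gradient. If $\sigma$ vanishes outside $Q_n$, then
\begin{equation}\label{inside}
J(\sigma)=\cE(\R^3)\ge\cE(Q_n)-Cn^2 .
\end{equation}

\begin{lemma}\label{uniform}
For every regular system and every Lipschitz function $\omega\ge0$ of compact support,
$$
\int\omega\,d\cE\ge-c_*\int\omega-C\sum_q\big(\|\nabla\omega\|_{\infty,q}+\|\omega(\sigma-1)\|_{\infty,q}\big).
$$
\end{lemma}

\begin{proof}
We first show that, for a finite union of cells $A$,
\begin{equation}\label{sets}
W:=\cE(A)+C|\partial A|+C\sum_{q\subset A}\|\sigma-1\|_{\infty,q}\ge-c_*|A| .
\end{equation}
Define the restriction of a regular system to $A$ by multiplying $F$ by $\min\{1,\dist(\cdot,A^c)\}$ and keeping only the points at distance at least $1$ from $A^c$. The new field and background are bounded and vanish outside $A$. Nothing changes at distance more than $2$ from $A^c$. So the total energy of the restriction is at most $\cE(A)+C|\partial A|$.

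Fix an integer $p>\operatorname{diam}A$, and let $\cE_n$ be the energy of a ground system for $1_{Q_n}$. For $z\in\{0,\dots,p-1\}^3$, let $A_z$ be the union of those sets $A+z+pk$, $k\in\Z^3$, that lie in $Q_n$. There are $(n/p)^3+O(n^2)$ of them, where $O$ may depend on $A$ and $p$. On each we place a translate of our system restricted to $A$. On $Q_n\setminus A_z$ we place the restriction of the ground system. Applying (\ref{thomson}) and Lemma \ref{stable} to the resulting system gives
$$
J(1_{Q_n})\le\cE_n(Q_n\setminus A_z)+(n/p)^3W+O(n^2).
$$
All but $O(n^2)$ cells of $Q_n$ lie in $A_z$ for exactly $|A|$ values of $z$. Averaging over $z$ and using (\ref{inside}), we find
$$
J(1_{Q_n})\le(1-|A|p^{-3})J(1_{Q_n})+(n/p)^3W+O(n^2).
$$
By (\ref{limit}), this gives (\ref{sets}) as $n\to\infty$.

Now let $\underline\omega$ equal $\inf_q\omega$ on each cell $q$. Apply (\ref{sets}) to $A=\{\underline\omega>t\}$ and integrate over $t>0$. Both $\int|\partial\{\underline\omega>t\}|\,dt$ and the error made in replacing $\underline\omega$ by $\omega$ are at most $C\sum_q\|\nabla\omega\|_{\infty,q}$.
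\end{proof}

Next we deform a background $1+h$ into a constant one. We write $(\nabla\xi)_{ij}=\partial_j\xi_i$ and $\Sigma:\nabla\xi=\sum_{ij}\Sigma_{ij}\partial_j\xi_i$. It is essential that the shear stress $\Sigma$ below does not depend on the displacement $\xi$.

\begin{lemma}\label{deform}
Let $h$ be smooth, $|h|\le1/2$, and let $\cE$ be the energy of a ground system for $\sigma=(1+h)1_{Q_n}$. There is a field $\Sigma$ of traceless matrices, with $|\Sigma|\le C$, that has the following property. Let $\Pi$ be a half-space made of cells, let $P=\Pi\cap Q_n$, and let $\xi\in C^2(\overline\Pi;\R^3)$ satisfy $\dv\xi=h$. Then
$$
\cE(P)+\int_P\Sigma:\nabla\xi\ge-c_*\int_P\Big(1+\frac43h\Big)-CR,
$$
where
$$
R=n^2+\sum_{q\subset\Pi}\|\nabla\xi\|_{\infty,q}^2+\sum_{q\subset P}\|\nabla^2\xi\|_{\infty,q}.
$$
\end{lemma}

\begin{proof}
Let $X$ and $F$ be the points and the field of the ground system, and put $\mu_x=\mu_{x,r_0}$. We take for $\Sigma(y)$ the traceless part of
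$$
F(y)\otimes\Big(\frac{F(y)}{4\pi}+\sum_{x\in X}\mu_x(y)(y-x)\Big).
$$

We first discard the region where the deformation is large. Let $f=\sum_{q\subset\Pi}\|\nabla\xi\|_{\infty,q}1_q$. The potential estimate \cite[Lemma 7.16]{GT}, on the convex set $\Pi\cap B(y,2|y-y'|)$, gives the usual inequality
$$
|\xi(y)-\xi(y')|\le C_1|y-y'|\big(\cM f(y)+\cM f(y')\big),\qquad y,y'\in\Pi .
$$
Let $U$ be the union of the cells of $P$ on which $\cM f\le1/(20C_1)$, and let $U_k=\{y:\dist(y,U^c)>k\}$. Since $f$ is constant on cells, $\sup_q\cM f\le C\inf_q\cM f$. The maximal inequality then gives $|P\setminus U|\le C\int f^2$, so $P\setminus U_4$ meets at most $CR$ cells.

On $U$ the field $\xi$ has Lipschitz constant at most $1/10$. Extend it from $U$ to a field $\tilde\xi$ on $\R^3$ with the same constant. Then $T(y)=y+\tilde\xi(y)$ is a bi-Lipschitz map of $\R^3$ onto itself.

Put $\lambda=h/3$ and $\Gamma=\nabla\xi-\lambda I$, which is traceless. We define a new system. Its points are the $Tx$ with $x\in X\cap U_1$, and they have radii $r_0(1+\lambda(x))$. Call the corresponding smeared charges $\mu'_x$. Its field $F'$ is given by
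$$
F'\circ T=\frac{\nabla T\,(F+G)}{\det\nabla T},\qquad G(y)=4\pi\sum_{x\in X\cap U_1}\mu_x(y)\,\Gamma(x)(y-x).
$$
A change of variables against test functions shows that $(\dv F')\circ T\,\det\nabla T=\dv(F+G)$. Hence the new system is regular, and for $y\in U_2$ its background $\sigma'$ satisfies
\begin{multline}\label{newback}
\sigma'(Ty)\det\nabla T(y)=1+h(y)\\
+\sum_{x\in X\cap U_1}\Big\{\mu'_x(Ty)\det\nabla T(y)-\mu_x(y)-\nabla\mu_x(y)\cdot\Gamma(x)(y-x)\Big\}.
\end{multline}

Let $\tau(y)$ be the supremum of $|\nabla\xi|^2+|\nabla^2\xi|$ over $P\cap B(y,2)$, so that $\sum_{q\subset P}\sup_q\tau\le CR$. The term indexed by $x$ in (\ref{newback}) vanishes outside $B(x,2r_0)$. In that ball,
$$
\frac{Ty-Tx}{1+\lambda(x)}=y-x+\Gamma(x)(y-x)+O(\tau),\qquad\frac{\det\nabla T(y)}{(1+\lambda(x))^3}=1+O(\tau).
$$
By Taylor's formula for $\mu$, the term is $O(\tau)$. Since $\det\nabla T=1+h+O(\tau)$, we conclude that
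\begin{equation}\label{flat}
\sigma'\circ T=1+O(\tau)\quad\text{on }U_2 .
\end{equation}

We now expand the energy. On $U_3$,
$$
\frac{|F'\circ T|^2\det\nabla T}{8\pi}=\frac{|\nabla T(F+G)|^2}{8\pi\det\nabla T}=(1-\lambda)\frac{|F|^2}{8\pi}+\Sigma:\nabla\xi+O(\tau).
$$
For $x\in X\cap U_3$ and $\lambda=\lambda(x)$ we have $\kappa_x=M_0/r_0+M_1r_0^2(1+3\lambda)+O(\tau)$. So by (\ref{flat}),
$$
\kappa'_{Tx}=\frac{M_0}{r_0(1+\lambda)}+M_1r_0^2(1+\lambda)^2+O(\tau)=(1-\lambda)\kappa_x+O(\tau).
$$
Let $\chi=\min\{1,\dist(\cdot,U_3^c)\}$ and $\omega=\chi/(1-\lambda)$. The last two formulas give
\begin{align*}
\int\omega\circ T^{-1}\,d\cE'&=\int\chi\,d\cE+\int_P\omega\,\Sigma:\nabla\xi+O(R)\\
&=\cE(P)+\int_P\Sigma:\nabla\xi+O(R).
\end{align*}
In the second step we used that $\chi=1$ on $U_4$ and that $\int_P(\omega-1)^2+\int_P|\nabla\xi|^2\le CR$. Similarly,
$$
\int\omega\circ T^{-1}=\int\omega\det\nabla T=\int_P\Big(1+\frac43h\Big)+O(R).
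$$
It remains to apply Lemma \ref{uniform} to the new system with the weight $\omega\circ T^{-1}$. The gradient of $\omega$ is $O(\tau)$ on $U_4$ and $O(1+\tau)$ on $P\setminus U_4$. The image and the preimage of a cell under $T$ meet a bounded number of cells. Together with (\ref{flat}), this bounds the error term of that lemma by $CR$.
\end{proof}

\begin{lemma}\label{slit}
Let $g$ be supported in $[-n,2n]^3$, with $|g|\le1/2$, and let $h=\mu*g$. Then
$$
J\big((1+h)1_{Q_n}\big)\ge-c_*\int_{Q_n}\Big(1+\frac43h\Big)-C\big(n^2+n[g]^2\big).
$$
\end{lemma}

\begin{proof}
Let $\Phi=-V_h/(4\pi)$, so that $\Delta\Phi=h$. For $j\in\{1,2,3\}$ and $s\in[-2n,3n]$, let $-4\pi\Phi^{j,s}$ be the potential of the surface charge $5n\,h$ on the plane $y_j=s$. Off this plane we set
$$
\xi^{j,s}=\nabla\big(\Phi-\Phi^{j,s}\big),\qquad\text{so that }\dv\xi^{j,s}=h .
$$
All derivatives of $\Phi^{j,s}$ and $\xi^{j,s}$ are understood pointwise, off the plane.

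Write $t=y_j$, and take the unitary Fourier transform in the other two variables. Then
$$
\widehat{\Phi^{j,s}}(t,k)=-5n\,\frac{e^{-|k||t-s|}}{2|k|}\,\hat h(s,k),\qquad\hat\Phi=\frac1{5n}\int_{-2n}^{3n}\widehat{\Phi^{j,s}}\,ds .
$$
Averaging over $s$ commutes with derivatives that involve at most one $\partial_t$. For $t\ne s$ we have $\partial_t^2\widehat{\Phi^{j,s}}=|k|^2\widehat{\Phi^{j,s}}$, whose average is $|k|^2\hat\Phi=\partial_t^2\hat\Phi-\hat h$. Hence
\begin{equation}\label{iso}
\frac1{5n}\int_{-2n}^{3n}\nabla\xi^{j,s}\,ds=h\,e_j\otimes e_j .
\end{equation}
The same formula gives
\begin{equation}\label{Z}
\begin{gathered}
Z^{j,s}:=\int_{y_j\ne s}|\nabla^2\Phi^{j,s}|^2=25n^2\int_{\R^2}|k|\,|\hat h(s,k)|^2dk,\\
\frac1{5n}\int_{-2n}^{3n}Z^{j,s}\,ds\le Cn[g]^2 .
\end{gathered}
\end{equation}

Let $d_q$ be the distance from the cell $q$ to the plane. The cells with $d_q\ge2$ form two half-spaces. We apply Lemma \ref{deform} on each, and we must estimate $R$. The embedding $H^2(q)\subset L^\infty(q)$ and Plancherel's theorem give
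\begin{gather*}
\sum_q\|\nabla^2\Phi\|_{\infty,q}^2\le C\|h\|_{H^2}^2\le C\|g\|_2^2\le Cn\|g\|_3^2\le Cn[g]^2,\\
\sum_{q\subset Q_n}\|\nabla^3\Phi\|_{\infty,q}\le Cn^{3/2}\|\nabla h\|_{H^2}\le Cn^{3/2}[g]\le C\big(n^2+n[g]^2\big).
\end{gather*}
Since $\Phi^{j,s}$ is harmonic off the plane, for $d_q\ge2$ we have
$$
\|\nabla^2\Phi^{j,s}\|_{\infty,q}^2+d_q^2\|\nabla^3\Phi^{j,s}\|_{\infty,q}^2\le\frac C{d_q^3}\int_{\dist(y,q)<d_q/2}|\nabla^2\Phi^{j,s}|^2 .
$$
The right sides add up to at most $CZ^{j,s}$. The sum of $d_q^{-2}$ over those of these cells that lie in $Q_n$ is at most $Cn^2$. By Schwarz's inequality, the sum of $\|\nabla^3\Phi^{j,s}\|_{\infty,q}$ over them is at most $C(n^2+Z^{j,s})$. Thus $R\le C(n^2+n[g]^2+Z^{j,s})$.

At most $Cn^2$ cells of $Q_n$ lie between the two half-spaces. The integral of $|\nabla\xi^{j,s}|$ over them is at most $Cn^2+\int|\nabla\xi^{j,s}|^2$. Altogether,
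$$
\cE(Q_n)+\int_{Q_n}\Sigma:\nabla\xi^{j,s}\ge-c_*\int_{Q_n}\Big(1+\frac43h\Big)-C\big(n^2+n[g]^2+Z^{j,s}\big).
$$
We average over $s$ and $j$. By (\ref{iso}), the average of $\nabla\xi^{j,s}$ is $(h/3)I$. Since $\Sigma$ is traceless, the stress term disappears. The lemma follows from (\ref{Z}) and (\ref{inside}).
\end{proof}

We return to the density $\rho$. For a cube $Q$ put
$$
\Theta_Q=\min\Big\{[\sqrt\rho\,]_Q^2,\ \int_Q|\nabla\rho|\Big\}.
$$
Suppose first that $Q=Q_n$ and $(n-1)^3\le\int_Q\rho\le n^3$. Call a cell $q\subset Q$ \emph{good} if $\gamma_q:=\|\rho-1\|_{4/3,q}\le1/2$. The \emph{core} $S$ is the union of the cells at distance at least $4$ from the complement of the union of the good cells. Let $\bar f$ denote the function equal on each cell to the mean of $f$ over that cell, and set $\sigma=\bar\rho\,1_S$. Then $0\le\sigma\le3/2$.

\begin{lemma}\label{cube}
In this situation, with $R=n^2+n\Theta_Q$,
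\begin{gather}
|\partial S|+\int_{Q\setminus S}\rho^{4/3}+\sum_{q\subset S}\gamma_q^2\le CR,\label{bad}\\
J(\sigma)\ge-c_*\int_Q\rho^{4/3}-CR.\label{core}
\end{gather}
\end{lemma}

\begin{proof}
In this proof $L^p$ norms are taken on $Q$. We claim that there is a function $g$ as in Lemma \ref{slit} such that
\begin{equation}\label{claim}
\sum_{q\subset Q}\min\{\gamma_q^2,\gamma_q^{4/3}\}+\|\rho-1-g\|_1+n[g]^2\le CR .
\end{equation}

Suppose that $\Theta_Q=[\sqrt\rho\,]_Q^2$. Let $m$ be the mean of $\sqrt\rho$ on $Q$, and let $v=\sqrt\rho-1$. By H\"older's inequality and (\ref{sob}),
$$
n^{3/2}|m-1|\le\|\sqrt\rho-m\|_2+\big|\|\sqrt\rho\|_2-n^{3/2}\big|\le Cn^{1/2}\big(\Theta_Q^{1/2}+1\big).
$$
Hence $\|v\|_3^2\le C(\Theta_Q+1)$. Since also $\|v\|_2^2\le2n^3$,
$$
\|v\|_2^2+\|v\|_{8/3}^{8/3}\le\big(n+\|v\|_2^{2/3}\big)\|v\|_3^2\le CR .
$$
This bounds the sum in (\ref{claim}), because $\gamma_q\le2\|v\|_{2,q}+\|v\|_{8/3,q}^2$. On $Q$ let $g$ be $\rho-1$ truncated to $[-1/2,1/2]$. It is a Lipschitz function of $v$ that vanishes at $v=0$, and $|\rho-1-g|\le Cv^2$. Extending $g$ by (\ref{ext}) and truncating again, we obtain (\ref{claim}).

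Suppose instead that $\Theta_Q=\int_Q|\nabla\rho|$. Then (\ref{sob}) gives $\|\rho-1\|_{3/2}\le CR/n$. Since $\|\rho-1\|_1\le2n^3$,
$$
\|\rho-1\|_1+\|\rho-1\|_{4/3}^{4/3}\le\big(n+\|\rho-1\|_1^{1/3}\big)\|\rho-1\|_{3/2}\le CR .
$$
So (\ref{claim}) holds with $g=0$.

A cell of $Q$ that is not good satisfies $1+\int_q\rho^{4/3}\le C\min\{\gamma_q^2,\gamma_q^{4/3}\}$, and a good cell satisfies $\int_q\rho^{4/3}\le C$. Thus $Q\setminus S$ has at most $CR$ cells, and (\ref{bad}) follows.

Let $h=\mu*g$. Jensen's inequality gives $\|\bar g-g\|_2+\|g-h\|_2\le C[g]$. Therefore
$$
\sum_{q\subset Q}\|\bar\rho-1-h\|_{2,q}\le\|\rho-1-g\|_1+Cn^{3/2}[g]\le CR .
$$
Lemma \ref{stable} now gives $J(\sigma)\ge J((1+h)1_Q)-CR$. By Lemma \ref{slit} and the last display, this is at least $-c_*\int_Q(1+\frac43(\rho-1))-CR$. Finally, $1+\frac43(\rho-1)\le\rho^{4/3}$.
\end{proof}

\begin{lemma}\label{global}
Let $\{Q\}$ be a countable family of disjoint cubes, with sides $\ell_Q$, outside of which $\rho=0$ almost everywhere. Let $n_Q$ be the least positive integer with $n_Q^3\ge\int_Q\rho$. Then
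$$
E\ge-c_*L-C\sum_QR_Q,\qquad R_Q=\frac{n_Q^3}{\ell_Q}+n_Q\Theta_Q .
$$
\end{lemma}

\begin{proof}
We may assume that $E$ and $R=\sum_QR_Q$ are finite. In each $Q$ we take $a_Q=\ell_Q/n_Q$ as the unit of length and apply Lemma \ref{cube}. Energies, $\int\rho^{4/3}$ and $\Theta_Q$ all scale like an inverse length. We obtain cells of side $a_Q$, a core $S_Q$, and a background $\sigma_Q$ with
\begin{equation}\label{sumJ}
\sum_QJ(\sigma_Q)\ge-c_*L-CR .
\end{equation}
A good cell has mass between $1/2$ and $3/2$, so only finitely many cores are nonempty. Put
$$
S=\bigcup_QS_Q,\quad\sigma=\sum_Q\sigma_Q,\quad\beta=\rho1_{S^c},\quad S_Q^t=\{y:\dist(y,S_Q)<ta_Q\}.
$$
Let $\cB_Q$ be the set of cells within distance $3a_Q$ of $\partial S_Q$. They are all good cells of $Q$. By (\ref{bad}),
\begin{equation}\label{small}
\int\beta^{4/3}+\sum_Q\frac{\#\cB_Q}{a_Q}+D(\rho1_S-\sigma)\le CR .
\end{equation}
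For the last term we used $D(f)=\sup_\varphi\{\int f\varphi-\frac1{8\pi}\int|\nabla\varphi|^2\}$, and that $\int_qf\varphi\le C\|f\|_{6/5,q}\|\nabla\varphi\|_{2,q}$ when $f$ has mean zero on $q$.

We smear the particles outside $S$, using the radii
$$
r(x)=\begin{cases}a_Q&\text{if }x\in S_Q^2\setminus S_Q,\\ \min\{\rho(x)^{-1/3},\frac12\dist(x,S)\}&\text{if }x\notin\bigcup_QS_Q^2 .\end{cases}
$$
The cost of doing so is
\begin{equation}\label{cost}
W:=\int\beta(x)\Big(\frac{M_0}{r(x)}+\int u_{x,r(x)}\,\rho\Big)dx\le CR .
\end{equation}
Indeed, points of the first kind involve only pairs of equal or neighboring cells of $\cB_Q$. By the Hardy--Littlewood--Sobolev inequality, they contribute at most $C\#\cB_Q/a_Q$. For a point of the second kind the ball $B(x,r(x))$ misses $S$, so the inner integral is at most $Cr(x)^2\cM\beta(x)$. The integrand is then at most
$$
C\big(\beta^{4/3}+\dist(x,S)^{-4}+\beta^{1/3}\cM\beta\big).
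$$
The maximal inequality gives $\int\beta^{1/3}\cM\beta\le C\int\beta^{4/3}$. Moreover, $\dist(x,S)=\dist(x,q)\ge2a_Q$ for some $Q$ and some $q\in\cB_Q$. The integral of $\dist(x,q)^{-4}$ over the set $\dist(x,q)\ge2a_Q$ is $C/a_Q$. So (\ref{cost}) follows from (\ref{small}).

Let $Y$ be the set of the particles in $S$, and put
$$
\zeta=\sum_{x_i\notin S}\mu_{x_i,r(x_i)},\qquad\eta=\langle\zeta\rangle,\qquad b=\sigma+\eta-\zeta .
$$
Note that $D(\eta)\le D(\beta)<\infty$. The ball $B(x,r(x))$ can meet $S_Q^1$ only if $x\in S_Q^2\setminus S_Q$. Hence, within $S_Q^1$, the function $\eta$ is at most $Ca_Q^{-3}$ and vanishes outside the cells of $\cB_Q$. In particular, $H(Y,b)$ is well defined by (\ref{H}). Newton's theorem, an expansion of (\ref{H}), and the convexity of $D$ give, respectively,
\begin{gather*}
\sum_{i<j}\frac1{|x_i-x_j|}\ge H(Y,-\zeta)-\sum_{x_i\notin S}\frac{M_0}{r(x_i)},\\
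\langle H(Y,-\zeta)\rangle=\langle H(Y,b)\rangle+D(\rho1_S+\eta)-D(\rho1_S-\sigma),\\
D(\rho)-D(\rho1_S+\eta)\le2D(\rho,\beta-\eta)=\int\beta(x)\Big(\int u_{x,r(x)}\,\rho\Big)dx .
\end{gather*}
Consequently,
\begin{equation}\label{reduce}
E\ge\langle H(Y,b)\rangle-W-D(\rho1_S-\sigma)\ge\langle H(Y,b)\rangle-CR .
\end{equation}

It remains to decouple the cores, for fixed positions of the particles. Give the points of $Y$ a common radius $t$, so small that their balls are disjoint and lie in the sets $S_Q^{1/2}$. Let $F$ be the Coulomb field of $\sum_{y\in Y}\mu_{y,t}-b$. As in the equality case of (\ref{thomson}),
$$
H(Y,b)=\frac1{8\pi}\int|F|^2-\sum_{y\in Y}\kappa_y,\qquad\kappa_y=\frac{M_0}t+\int u_{y,t}\,b .
$$
Choose $\theta_Q:\R^3\to[0,\pi/2]$, equal to $0$ on $S_Q^{1/2}$ and to $\pi/2$ off $S_Q^1$, with $|\nabla\theta_Q|\le\pi/a_Q$. The points of $Y\cap S_Q$ and the field $F\cos\theta_Q$ form a system with the same $\kappa_y$. Its background is
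$$
\sigma'_Q=b\cos\theta_Q+\frac1{4\pi}\sin\theta_Q\,\nabla\theta_Q\cdot F .
$$
The sets $S_Q^1$ are disjoint, so (\ref{thomson}) gives
$$
H(Y,b)\ge\sum_Q\Big\{J(\sigma'_Q)+\frac1{8\pi}\int w_Q^2\Big\},\qquad w_Q=1_{S_Q^1}|F|\sin\theta_Q .
$$
Fix $Q$ and use units in which $a_Q=1$. Since $\zeta\ge0$, the function $(\sigma'_Q-\sigma_Q)_+$ is at most $C(1+w_Q)$, and it vanishes outside the cells of $\cB_Q$. By Lemma \ref{stable}, the expression in braces is at least
$$
J(\sigma_Q)+\sum_{q\in\cB_Q}\Big(\frac1{8\pi}\|w_Q\|_{2,q}^2-C\|w_Q\|_{2,q}^{5/3}-C\Big)\ge J(\sigma_Q)-C\#\cB_Q .
$$
In the original units the error is $C\#\cB_Q/a_Q$. The lemma now follows from (\ref{sumJ}), (\ref{small}) and (\ref{reduce}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{local}]
Let $0<\varepsilon\le1$. Call a dyadic cube \emph{heavy} if $\ell_Q\int_Q\rho^{4/3}>\varepsilon^{-4}$. The parent of a heavy cube is heavy, and the sides of heavy cubes are bounded below. We apply Lemma \ref{global} to the family of the non-heavy children of heavy cubes. These cubes are disjoint, and they cover every octant in which $\rho$ has positive mass. By H\"older's inequality each has mass at most $\varepsilon^{-3}$, so $n_Q\le2/\varepsilon$.

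The minimal heavy cubes are disjoint, so the sum of their inverse sides is at most $\varepsilon^4L$. Every heavy cube contains a minimal one. Summing a geometric series over ancestors, we see that the sum over all heavy cubes is at most $2\varepsilon^4L$. For our family this gives $\sum_Q\ell_Q^{-1}\le32\varepsilon^4L$. Hence
$$
E\ge-(c_*+C\varepsilon)L-\frac C\varepsilon\sum_Q\Theta_Q .
$$
The sum is at most $2\pi^2K$, and at most $\int|\nabla\rho|$. By (\ref{sob}) and H\"older's inequality, we also have
$$
\Theta_Q\le C\big\|\rho^{1/6}\nabla\rho^{1/3}\big\|_{3/2,Q}^2\le C\Big(\int_Q\rho\Big)^{1/3}\int_Q|\nabla\rho^{1/3}|^2\le\frac C\varepsilon\int_Q|\nabla\rho^{1/3}|^2 .
$$
Taking $\varepsilon=\alpha/C$ proves the three inequalities for $\alpha\le1$. For $\alpha>1$ they follow from the Lieb--Oxford bound $E\ge-1.68L$.

To prove optimality, take $f$ in (\ref{lda}) with $f^{1/6}$ smooth. The lowest indirect energy at a given density is also the infimum over antisymmetric wave functions with that density \cite{CFK}. For $\rho=f(\cdot/N^{1/3})$ the quantity $L$ is proportional to $N$, while each of the three corrections is $O(N^{2/3})$. So (\ref{lda}) excludes every constant $c<c_*$.
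\end{proof}

\section{Appendix}

We give two examples. The first shows the size of the correction. Let $\rho(x)=N\lambda^3f(\lambda x)$, with a fixed probability density $f\in L^{4/3}$. Then $L$ is proportional to $N^{4/3}\lambda$, while $K$ and $\int|\nabla\rho|$ are proportional to $N\lambda$. If either of the last two is finite, every state with this density satisfies
$$
E\ge-\big(c_*+C_fN^{-1/6}\big)L .
$$
This covers the Thomas--Fermi density of a neutral atom, with $N=Z$ and $\lambda=Z^{1/3}$. That density is radially decreasing and behaves like $|x|^{-3/2}$ at the origin and $|x|^{-6}$ at infinity, so its gradient is integrable. It is unbounded, so (\ref{lls}) gives no information about it.

The second example concerns the conjecture $C_{LO}=c_*$, where as in \cite{LLS22} all distributions of positions are allowed. Suppose that $m=\ell^3$ points $x_j$ generate an $\ell\Z^3$-periodic ground state of jellium. Suppose also that
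$$
s=\frac1m\sum_{j=1}^me^{-ik\cdot x_j}\ne0\qquad\text{for some }k\in(2\pi/\ell)\Z^3,\ k\ne0 .
$$
In \cite[Section IV]{LLS19} one takes a block $X$ of $N$ points of this crystal and a cube $\Omega$ with $H(X,1_\Omega)=-c_*N+o(N)$. Both are translated by a random $a\in[0,\ell)^3$. The rest of a slightly larger fixed cube $\Omega'$ is filled with independent uniform points at unit density. For any law of $a$, the mean of $H(\cdot,1_{\Omega'})$ is at most $H(X,1_\Omega)$. Hence
$$
E\le-c_*N-D(\rho-1_{\Omega'})+o(N).
$$
Give $a$ the density $\ell^{-3}(1+t\cos k\cdot a)$, with $t$ small. Then $\rho$ is bounded, and it equals $1+t\operatorname{Re}(se^{ik\cdot y})$ in $\Omega'$ outside a boundary layer of fixed width. In the variational formula for $D$, take for $\varphi$ a cutoff of $4\pi|k|^{-2}t\operatorname{Re}(se^{ik\cdot y})$. This gives
$$
\frac EN\le-c_*-\frac{\pi t^2|s|^2}{|k|^2}+o(1),\qquad\frac LN=1+\frac{t^2|s|^2}9+O(t^3)+o(1).
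$$
Therefore $C_{LO}>c_*$ if $|k|^2<9\pi/c_*$. The conjecture thus requires that no periodic ground state have a Bragg peak with $0<|k|<4.4$. The body centered cubic lattice meets this requirement. Theorem \ref{main} holds whether or not the true ground states do.

\end{document}
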